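\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Tm}{T_{\mathrm{max}}}
\begin{document}
\title[Local sensing is the borderline for blowup]{Finite time blowup and global existence in a chemotaxis model with signal-dependent motility: local sensing is the borderline}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{finite time blowup - global existence - boundedness - chemotaxis}
\subjclass{35B44 - 35K59 - 35K65 - 35Q92}

\begin{abstract}
In the Keller--Segel model with motility $\mu$ and sensitivity $(\sigma-1)\mu'$, the local sensing case $\sigma=0$ is known to have only global solutions. We show that this property is lost for every $\sigma<0$. For exponentially decaying motilities and in every dimension $N\ge3$, there are radial solutions of arbitrary mass which blow up in finite time, in both the parabolic-elliptic and the fully parabolic system. For $\mu(s)=e^{-s}$, relaxation time $\tau\in[0,1]$, and $\sigma<1$, blowup occurs in a ball if and only if $\sigma<0$. For algebraic motilities and $\sigma\in(0,1)$, we also prove uniform boundedness in a range which extends the exponent $N/(N-2)$ known for $\sigma=0$.
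\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with the formation of singularities in the chemotaxis model
\begin{subequations}\label{cp}
\begin{align}
&\partial_tu=\mathrm{div}\big(\mu(v)\nabla u+(1-\sigma)u\nabla\mu(v)\big)\,,&&(t,x)\in(0,\infty)\times\Omega\,,\label{cp1}\\
&\tau\partial_tv=\Delta v-v+u\,,&&(t,x)\in(0,\infty)\times\Omega\,,\label{cp2}\\
&\nabla u\cdot\mathbf n=\nabla v\cdot\mathbf n=0\,,&&(t,x)\in(0,\infty)\times\partial\Omega\,,\\
&u(0)=u^{in}\,,\quad\tau v(0)=\tau v^{in}\,,&&x\in\Omega\,,
\end{align}
\end{subequations}
where $\Omega\subset\mathbb R^N$ is a smooth bounded domain and $\tau\ge0$. The cells, of density $u$, secrete a signal of concentration $v$, and their motility $\mu(v)$ decreases with $v$. Equation \eqref{cp1} is due to Keller \& Segel \cite{KS}, for whom $\sigma\ge0$ measures the distance between receptors. We allow any $\sigma<1$, which is the range in which the signal attracts. It is useful to write \eqref{cp1} as
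\begin{equation}\label{ito}
\partial_tu=\Delta(u\mu(v))-\sigma\,\mathrm{div}(u\nabla\mu(v))\,.
\end{equation}
The value $\sigma=0$ describes local sensing. A negative $\sigma$ adds a drift up the signal gradient to the local sensing model.

For $\mu(s)=e^{-s}$, multiplying $u$ and $v$ by $1-\sigma$ turns \eqref{cp1} into
\begin{equation}\label{mob}
\partial_tu=\mathrm{div}\big(e^{-v/(1-\sigma)}(\nabla u-u\nabla v)\big)\,.
\end{equation}
All members of this family have the same steady states and the same free energy. In the limit $\sigma\to-\infty$ one recovers the minimal Keller--Segel model, which has solutions blowing up in finite time \cite{JaLu,Na,Wi13}. At $\sigma=0$, on the contrary, blowup can only happen in infinite time. It is natural to ask where the transition between these two behaviors takes place.

\medskip

Let us recall what is known. For $\sigma=0$, the delay of blowup was discovered by Fujie \& Jiang \cite{FJ20} and by Burger, Lauren\c cot \& Trescases \cite{BLT}. Jiang \& Lauren\c cot \cite{JL} then proved, for $\tau=0$ and in all dimensions, that classical solutions are global whenever $\mu$ is positive and bounded at infinity. They also proved boundedness for $\mu(s)=s^{-k}$ with $k<N/(N-2)$. For $\tau>0$, global existence holds when $\mu$ vanishes at infinity, and the same exponent gives boundedness \cite{FSa,FSb,JLZ}.

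These results rest on an identity for $(I-\Delta)^{-1}u$ which is lost when $\sigma\neq0$, and much less is known in that case. For $\tau=0$ and $\mu(s)=s^{-k}$, Wang \cite{Wa} obtained bounded solutions if $0\le\sigma<1$ and $k<2/(N-2)$, or if $\sigma<0$ and $k<2/(N(1-\sigma)-2)$. For the exponential motility, his result requires $N=2$, $\sigma\in(0,1)$, and a small mass. Boundedness criteria for $\tau>0$ are given in \cite{WZ}. We know of no finite time blowup result for \eqref{cp} with $N\ge3$ and a motility vanishing at infinity. The difficulty is that aggregation slows itself down. A concentrated core raises $v$ and thereby freezes, so that the usual moment and energy arguments give no finite bound on the lifespan.

\medskip

We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$, and $G\triangleq(I-\Delta)^{-1}$ for the resolvent of the Neumann Laplacian. We always assume that
\begin{equation}\label{ini}
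u^{in}\in W^{1,\infty}(\Omega)\,,\quad u^{in}\ge0\,,\quad u^{in}\not\equiv0\,;\qquad v^{in}\in W^{1,\infty}(\Omega)\,,\quad\min_{\bar\Omega}v^{in}>0\ \text{ if }\tau>0\,,
\end{equation}
and that
\begin{equation}\label{A0}
\mu\in C^3((0,\infty))\,,\qquad\mu>0\,,\qquad\mu'\le0\,.\tag{A0}
\end{equation}
Then \eqref{cp} has a unique classical solution on a maximal interval $[0,\Tm)$, and $v$ has a time-independent lower bound $v_*>0$, see Section~\ref{sec2}.

Our main result deals with motilities of exponential type:
\begin{equation}\label{A1}
\text{there is $\omega\ge1$ such that }\ \omega^{-1}\le-\mu'/\mu\le\omega\ \text{ in }(0,\infty)\,.\tag{A1}
\end{equation}

\begin{theorem}\label{TH1}
Let $N\ge3$, $\Omega=B_R(0)$, $\tau\ge0$, and $\sigma<0$, and assume \eqref{A0} and \eqref{A1}. Let $q\in[1,N/2)$ and $\varepsilon>0$, and let $u_0\in L^q(\Omega)$ be radial, non-negative, and non-zero. Then there are $L\ge0$ and a radial non-negative $u^{in}\in C^\infty(\bar\Omega)$ with
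\[
\|u^{in}\|_1=\|u_0\|_1\,,\qquad\|u^{in}-u_0\|_q\le\varepsilon\,,
\]
such that the solution to \eqref{cp} with $v^{in}=L+Gu^{in}$ satisfies
\[
\Tm\le\varepsilon\,,\qquad\limsup_{t\nearrow\Tm}\|u(t)\|_\infty=\infty\,,\qquad\sup_{[0,\Tm)\times\Omega}|x|^2u<\infty\,.
\]
\end{theorem}

Thus an arbitrarily weak additional drift destroys the global solvability of the local sensing model. The next result shows that the sign condition on $\sigma$ is sharp.

\begin{theorem}\label{TH2}
Let $N\ge1$, $\tau\ge0$, and $\sigma\in(0,1)$. Assume \eqref{A0} and
\begin{equation}\label{A2}
\tau\mu(v_*)<1\,,\qquad\mu\mu''\ge\Big(1-\frac\sigma2\Big)(\mu')^2\ \text{ in }[v_*,\infty)\,.\tag{A2}
\end{equation}
Then the solution to \eqref{cp} is global.
\end{theorem}

The second condition in \eqref{A2} holds for every log-convex motility. Theorems~\ref{TH1} and~\ref{TH2}, together with \cite{JL,FSa,JLZ} for $\sigma=0$, locate the transition in the family \eqref{mob}.

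\begin{corollary}\label{COR}
Let $N\ge3$, $\Omega=B_R(0)$, $\tau\in[0,1]$, $\sigma<1$, and $\mu(s)=e^{-s}$. All solutions to \eqref{cp} with initial data satisfying \eqref{ini} are global if and only if $\sigma\ge0$.
\end{corollary}

Our last result concerns algebraic motilities.

\begin{theorem}\label{TH3}
Let $N\ge3$, $\sigma\in(0,1)$, and $\mu(s)=(s_0+s)^{-k}$ with $s_0\ge0$, $k>0$, and $\tau\mu(v_*)<1$. Suppose that either
\begin{itemize}
\item[(i)] $(1-\sigma)k<\big(1-\frac\sigma4\big)\frac N{N-2}$, or
\item[(ii)] $\tau=s_0=0$, $N\le5$, and $(1-\sigma)k<\frac N{N-2}$.
\end{itemize}
Then the solution to \eqref{cp} is global and $\sup_{t\ge0}\big(\|u(t)\|_\infty+\|v(t)\|_{W^{1,\infty}}\big)<\infty$.
\end{theorem}

\begin{remark}
Condition (i) contains the range $k<N/(N-2)$ for all $\sigma\in(0,1)$, and it allows arbitrarily large $k$ as $\sigma\to1$. We do not claim that it is optimal. Theorem~\ref{TH1} does not cover algebraic motilities or domains other than balls. Nor do we address the conjecture on the logarithmic Keller--Segel model recalled in \cite{JL}.
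\end{remark}

We now describe the proofs. Since strongly concentrated solutions freeze, we look for blowup at the threshold between concentration and dispersal. Concentration at scale $r$ is measured by the quantity $\alpha(t,r)$, which is the mass in $B_r(0)$ divided by $r^{N-2}$. We fix a large constant $K$ and prove two facts about solutions with $\alpha\le K$.
\begin{itemize}
\item If $\alpha$ reaches $K$ at a small scale, then mass stays trapped at that scale, however small the motility becomes. This is where $\sigma<0$ is used.
\item As long as the solution is smooth, the largest scale at which $\alpha$ is not small is halved again and again, in a summable sequence of times. This is where $N\ge3$ is used.
\end{itemize}
These facts are incompatible for a smooth solution with $\max\alpha=K$. Along a path of initial data joining the two regimes, some solution must therefore cease to exist.

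Threshold solutions have a long history for the semilinear heat equation \cite{NST,GV}. We also borrow the mass function from \cite{JaLu}, the use of a second moment from \cite{Na}, and a two-point gradient estimate from \cite{Kr}.

For $\sigma\in(0,1)$, we find a function $z=u^p\varphi(v)$ with $p>1$ which is, up to lower order terms, a pointwise subsolution to the local sensing equation. The comparison argument of \cite{FJ20,JL} then applies to $z$ in place of $u$. Integrals of functions of this form are a classical tool \cite{Wi10,FJ21,Wa}. The gain here is that any $p>1$ suffices, rather than $p>N/2$.

Section~\ref{sec2} collects preliminary material. Theorems~\ref{TH1}, \ref{TH2}, and~\ref{TH3} are proved in Sections~\ref{sec3}, \ref{sec4}, and~\ref{sec5}, respectively.

\section{Preliminaries}\label{sec2}

Local well-posedness follows from Amann's theory of quasilinear parabolic problems \cite[Sections~12, 14, and~15]{Am}. See also \cite{Wa} for $\tau=0$.

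\begin{proposition}\label{local}
Assume \eqref{ini} and \eqref{A0}. Problem \eqref{cp} has a unique maximal solution
\[
(u,v)\in\big(C([0,\Tm)\times\bar\Omega)\cap C^{1,2}((0,\Tm)\times\bar\Omega)\big)^2\,.
\]
It is positive for $t>0$ and satisfies $\|u(t)\|_1=\|u^{in}\|_1$. If $\Tm<\infty$, then $\limsup_{t\nearrow\Tm}\|u(t)\|_\infty=\infty$. If $T<\Tm$ and a sequence of admissible data converges to the given data in $W^{1,\infty}(\Omega)$, then the corresponding solutions eventually exist beyond $T$ and converge uniformly on $[0,T]\times\bar\Omega$.
\end{proposition}

By uniqueness, radial data give radial solutions.

The Neumann heat kernel $H_s(x,y)$ is positive. For $s$ in any bounded subset of $(0,\infty)$, it satisfies
\begin{equation}\label{gauss}
H_s+s^{1/2}|\nabla_xH_s|+s|\Delta_xH_s|\le Cs^{-N/2}e^{-c|x-y|^2/s}\,,
\end{equation}
see \cite{EI,Mo}. Set $P_s\triangleq e^{s(\Delta-1)}$, so that $G=\int_0^\infty P_s\dd s$. It follows from \eqref{gauss} that, for all $s>0$ and $q\ge1$,
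\begin{equation}\label{sg}
\begin{split}
\|P_sf\|_\infty&\le Ce^{-s/2}s^{-N/2q}\|f\|_q\,,\\
s^{1/2}\|\nabla P_sf\|_\infty+s\|(I-\Delta)P_sf\|_\infty&\le Ce^{-s/2}\|f\|_\infty\,,
\end{split}
\end{equation}
and that $P_s$ is bounded on $W^{1,\infty}(\Omega)$ uniformly in $s$. If $N\ge3$, integrating \eqref{gauss} in $s$ bounds the kernel of $G$ by $C|x-y|^{2-N}$, and that of $\nabla G$ by $C|x-y|^{1-N}$ with absolute convergence. Consequently, if $0\in\Omega$ and $|f_s(x)|\le|x|^{-2}$ for all $s\ge0$, then
\begin{equation}\label{riesz}
|Gf_0|(x)\le C|x|^{-2}\,,\qquad\int_0^\infty|\nabla P_sf_s|(x)\dd s\le C|x|^{-1}\,.
\end{equation}

Finally,
\begin{equation}\label{duh}
v(t)=P_{t/\tau}v^{in}+\int_0^{t/\tau}P_su(t-\tau s)\dd s\,,
\end{equation}
which for $\tau=0$ is to be read as $v(t)=\int_0^\infty P_su(t)\dd s$. This formula gives $v\ge c\|u^{in}\|_1$ for $t\ge2\tau$, and $v\ge e^{-2}\min v^{in}$ for $t<2\tau$. We denote by $v_*$ any positive lower bound of $v$ on $[0,\Tm)\times\bar\Omega$.

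\section{Finite Time Blowup of Classical Solutions to \eqref{cp}}\label{sec3}

We work under the assumptions of Theorem~\ref{TH1} and put $\theta\triangleq1-\sigma>1$. By \eqref{A1}, $\mu$ is bounded and vanishes at infinity. By density, we may assume that $u_0$ is smooth and vanishes in $B_{2r_1}(0)$ for some $r_1\in(0,R/2)$. We write $r=|x|$ and set
\begin{equation}\label{AK}
m\triangleq\int_0^Ru_0r^{N-1}\dd r\,,\qquad A\triangleq\omega\Big(1+\frac N{|\sigma|}\Big)\,,\qquad K\triangleq2^NA+mr_1^{2-N}\,.
\end{equation}
We also fix $\eta\in(0,1/(4\theta)]$ such that $K^\eta\le3/2$.

Let $\phi\in C_c^\infty(B_1(0))$ be radial and non-negative, with $\int_0^1\phi\,r^{N-1}\dd r=1$. For small $\varrho>0$ and $\kappa\in[0,K]$, consider the data
\begin{equation}\label{data}
u^{in}=\Big(1-\frac{\kappa\varrho^{N-2}}m\Big)u_0+\frac\kappa{\varrho^2}\,\phi\Big(\frac x\varrho\Big)\,,\qquad v^{in}=L+Gu^{in}\,.
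\end{equation}
They have the same mass as $u_0$ and satisfy
\[
\|u^{in}-u_0\|_q\le C\varrho^{N/q-2}\,,\qquad r^2u^{in}\le C_0\,.
\]
The constant $L$ is chosen in Lemma~\ref{signal}, and $\varrho$ is chosen last. No constant in this section depends on $\varrho$, $\kappa$, or the time $T$ below.

For the corresponding solution, define
\[
M(t,r)\triangleq\int_0^ru(t,s)s^{N-1}\dd s\,,\quad\alpha\triangleq r^{2-N}M\,,\quad a\triangleq\mu(v)\,,\quad\beta\triangleq r\partial_r\log a\,.
\]
Then $\partial_rM\ge0$ and $M(t,R)=m$. Integrating \eqref{cp1} gives
\begin{equation}\label{Meq}
\partial_tM=r^{N-1}\big(\partial_r(au)+|\sigma|u\,\partial_ra\big)=a\Big(\partial_r^2M-\frac{N-1-\theta\beta}r\,\partial_rM\Big)\,.
\end{equation}
In the following lemmas we assume that
\begin{equation}\label{H}
0<T\le\varrho\,,\qquad T<\Tm\,,\qquad\alpha\le K\ \text{ in }[0,T]\times(0,R]\,.\tag{H}
\end{equation}

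\subsection{Pointwise estimates}

We begin with a bound on $u$ which requires no information on the size of the motility.

\begin{lemma}\label{dens}
Assume \eqref{H} and $|\beta|\le B$ in $[0,T]\times(0,R]$. Then $r^2u\le K_1$ in the same set, where $K_1$ depends only on $N$, $\sigma$, $K$, $C_0$, and $B$.
\end{lemma}

\begin{proof}
In the variable $y=\log r$, equation \eqref{Meq} becomes
\[
\partial_t\alpha=ar^{-2}\big(\partial_y^2\alpha+(N-4+\theta\beta)\partial_y\alpha+(N-2)(\theta\beta-2)\alpha\big)\,.
\]
Let $B'>0$ bound the absolute values of the last two coefficients. Set $\psi(s)\triangleq\Gamma(1-e^{-(B'+1)s})$, with $\Gamma$ so large that $\psi'>\max\{B'K,K,C_0\}$ on $[0,1]$. Then $\psi''+B'\psi'+B'K<0$ on $[0,1]$. We claim that
\[
\Phi(t,y_1,y_2)\triangleq\alpha(t,y_2)-\alpha(t,y_1)-\psi(y_2-y_1)\le0
\]
whenever $y_2\le\log R$ and $0\le y_2-y_1\le1$.

Suppose not. Since $\alpha\to0$ uniformly as $y\to-\infty$, the function $\Phi$ attains a positive maximum. As $\partial_y\alpha\le r^2u\le C_0$ initially and $\psi(1)>K$, the maximum point satisfies $t>0$ and $0<y_2-y_1<1$.

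At $y_1$ we have $\partial_y\alpha=\psi'$ and $\partial_y^2\alpha\ge-\psi''$, so that $\partial_t\alpha(t,y_1)>0$. If $y_2<\log R$, then $\partial_y\alpha=\psi'$ and $\partial_y^2\alpha\le\psi''$ at $y_2$, so that $\partial_t\alpha(t,y_2)<0$. If $y_2=\log R$, then $\partial_t\alpha(t,y_2)=0$. In both cases $\partial_t\Phi<0$, a contradiction.

Hence $\partial_y\alpha\le\psi'(0)$, and $r^2u=\partial_y\alpha+(N-2)\alpha\le\psi'(0)+(N-2)K$.
\end{proof}

We next show that $\beta$ is comparable to $\alpha$ near the origin.

\begin{lemma}\label{signal}
There are $L\ge0$, $B\ge1$, $c_0>0$, and $r_2\in(0,r_1]$ with the following property. If $\varrho$ is small and \eqref{H} holds, then, for $t\in[0,T]$, we have $|\beta|\le B$ in $(0,R]$, $a(t,r_2)\ge c_0$, and
\begin{equation}\label{ba}
\omega^{-1}\alpha-\eta\le\beta\le\omega\alpha+\eta\quad\text{ in }(0,r_2]\,.
\end{equation}
\end{lemma}

\begin{proof}
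The function $w\triangleq Gu$ is non-negative and satisfies
\[
r\partial_rw+\alpha=r^{2-N}\int_0^rws^{N-1}\dd s\,,\qquad\int_0^Rws^{N-1}\dd s=m\,.
\]
Thus $|\partial_rw|\le C$ on $[R/2,R]$, and $w(t,R)\le C$. Since $r\partial_rw\ge-K$, we get $w\le C+K\log(R/r)$, and therefore
\[
0\le r\partial_rw+\alpha\le C_1r\,.
\]
Let $E(t)\triangleq\sup_rr|\partial_r(v-w)(t,r)|$. As $\beta=(\mu'/\mu)(v)\,r\partial_rv$, assumption \eqref{A1} gives
\begin{equation}\label{ba2}
\omega^{-1}\alpha-\omega(C_1r+E)\le\beta\le\omega\alpha+\omega(C_1r+E)\,.
\end{equation}
In particular, $|\beta|\le B\triangleq\omega(K+C_1R+1)$ whenever $E\le1$.

We claim that $E\le\eta/(2\omega)$ on $[0,T]$ for a suitable $L$. If $\tau=0$, then $E=0$ and we take $L=0$. Let $\tau>0$ and $\varrho\le\tau/2$, so that $v\ge L/2$ on $[0,T]$ by \eqref{duh}. The function $E$ is continuous and $E(0)=0$. Suppose that $E\le1$ on $[0,T']\subset[0,T]$. Lemma~\ref{dens} gives $r^2u\le K_1$ on $[0,T']$, with $K_1$ independent of $L$. By \eqref{Meq}, we have $\partial_tu=\Delta\Theta$ and $\partial_r\Theta(t,R)=0$, where
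\[
\Theta\triangleq au-|\sigma|\int_r^Ru\,\partial_sa\dd s\,,\qquad|\Theta|\le\mu(L/2)K_1(1+|\sigma|B)r^{-2}\,.
\]
Hence $\partial_tw=G\Theta-\Theta$, and \eqref{riesz} yields $|\partial_tw|\le C\mu(L/2)r^{-2}$. Moreover,
\[
(\tau\partial_t-\Delta+1)(v-w)=-\tau\partial_tw\,,\qquad(v-w)(0)=L\,.
\]
Duhamel's formula and \eqref{riesz} now give $E\le C_2\mu(L/2)$ on $[0,T']$, with $C_2$ independent of $L$. We fix $L$ such that $C_2\mu(L/2)\le\eta/(2\omega)$. This number is less than $1$, so the claim follows by continuity.

Now \eqref{ba} follows from \eqref{ba2} with $r_2\triangleq\min\{r_1,\eta/(2\omega C_1)\}$. Finally, $\|v\|_1\le\max\{\|v^{in}\|_1,\|u^{in}\|_1\}$ and $r|\partial_rv|\le\omega B$. Hence $v(t,r_2)\le C$, which gives the lower bound on $a(t,r_2)$.
\end{proof}

\subsection{Trapping}

In the next proof, the cells which increase the moment lie farther out than those which decrease it, and so they are at least comparably mobile. For this reason the size of the motility plays no role.

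\begin{lemma}\label{trap}
Assume \eqref{H}. If $\lambda\in(0,r_2]$ and $\alpha(t_1,\lambda/2)=K$ for some $t_1\in[0,T]$, then $\alpha(T,\lambda)>3A$.
\end{lemma}

\begin{proof}
Let $I(t)\triangleq2\int_0^\lambda rM(t,r)\dd r$. Since $M$ is non-decreasing in $r$,
\[
I(t)\le\lambda^N\alpha(t,\lambda)\,,\qquad I(t_1)\ge3\cdot2^{-N}K\lambda^N>3A\lambda^N\,.
\]
It therefore suffices to show that $I'(t)\ge0$ whenever $t>0$ and $\alpha(t,\lambda)>3A$.

Write $\mathrm dM=ur^{N-1}\dd r$. By \eqref{Meq}, \eqref{ba}, and the definition of $A$,
\[
I'=2\lambda^N(au)(t,\lambda)+2\int_0^\lambda a\,(|\sigma|\beta-N)\dd M\ge\frac{2|\sigma|}\omega\int_0^\lambda a\,(\alpha-A)\dd M\,.
\]
Choose $r_*\in(0,\lambda)$ with $M(t,r_*)=A\lambda^{N-2}$, and set $a_*\triangleq a(t,r_*)$.

On $[r_*,\lambda]$ we have $\alpha\ge\lambda^{2-N}M\ge A$. Hence $\beta\ge0$ by \eqref{ba}, and $a\ge a_*$. Consequently,
\[
\int_{r_*}^\lambda a\,(\alpha-A)\dd M\ge a_*\int_{r_*}^\lambda(\lambda^{2-N}M-A)\dd M=\frac{a_*\lambda^{N-2}}2\big(\alpha(t,\lambda)-A\big)^2\ge2A^2a_*\lambda^{N-2}\,.
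\]
On $(0,r_*)$ we have $\beta\ge-\eta$, so that $a\le a_*(\lambda/r)^\eta$. Also $\lambda/r\le(\lambda/r)^{N-2}\le K\lambda^{N-2}/M$ by \eqref{H}. Therefore
\[
\int_0^{r_*}a\,(\alpha-A)\dd M\ge-Aa_*\int_0^{A\lambda^{N-2}}\Big(\frac{K\lambda^{N-2}}s\Big)^\eta\dd s=-\frac{(K/A)^\eta}{1-\eta}A^2a_*\lambda^{N-2}\,.
\]
Since $A\ge1$, $K^\eta\le3/2$, and $\eta\le1/4$, the last expression is at least $-2A^2a_*\lambda^{N-2}$. Adding the two estimates gives $I'\ge0$.
\end{proof}

\subsection{Dispersal}

Set $\epsilon_0\triangleq1/(4\theta\omega)$. For $\rho>0$ and $t'\ge0$, we say that $\mathcal D(\rho,t')$ holds if
\[
\alpha\le\epsilon_0\quad\text{ in }[t',T]\times[\rho,r_1]\,.
\]

\begin{lemma}\label{start}
There is $C_3$ such that \eqref{H} implies $\mathcal D(C_3\varrho,0)$ for small $\varrho$.
\end{lemma}

\begin{proof}
Let $\xi\in C_c^\infty(B_{2r_1}(0))$ satisfy $0\le\xi\le1$ and $\xi=1$ in $B_{r_1}(0)$, and put $I_j\triangleq\int_\Omega u\xi^{2j}\dd x$. The motility is bounded, and $|\nabla a|\le Ba/r_1$ on the support of $\nabla\xi$. So \eqref{ito} gives, for $1\le j\le N$,
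\[
I_j'=\int_\Omega u\big(a\Delta\xi^{2j}+\sigma\nabla a\cdot\nabla\xi^{2j}\big)\dd x\le CI_{j-1}\,.
\]
Here $I_0$ is the total mass, and $I_j(0)\le C\varrho^{N-2}$ for $j\ge1$. By induction, $I_N(t)\le C(\varrho^{N-2}+t^N)$. Since $T\le\varrho\le1$, we obtain $M(t,r_1)\le C\varrho^{N-2}$. Hence $\alpha\le C(\varrho/r)^{N-2}$ for $r\le r_1$.
\end{proof}

\begin{lemma}\label{halve}
There are $\Lambda\ge2$ and $C_4$ with the following property. If \eqref{H} and $\mathcal D(\rho,t')$ hold with $\Lambda\rho\le r_2$, then $\mathcal D(\rho/2,t'+C_4\rho^{3/2})$ holds.
\end{lemma}

\begin{proof}
Fix $\delta\in(0,1)$ with $K\delta^{N-2}\le2^{2-N}\epsilon_0/3$, which is possible since $N\ge3$. Let $b$ be a continuous function on $(0,\infty)$ with $b\ge1/2$, $b=\theta B$ on $(0,1]$, and $b=1/2$ on $[2,\infty)$. Define
\[
\mathcal L\triangleq\partial_s^2-\frac{N-1-b(s)}s\,\partial_s\,.
\]
Let $h$ solve $\mathcal Lh=0$ on $[\delta,\infty)$ with $h(\delta)=0$ and $h'(\delta)=1$. Then $h'>0$, and $h'(s)$ is a constant multiple of $s^{N-3/2}$ for $s\ge2$. We may thus fix $\Lambda\ge2$ such that
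\[
K\Lambda^{N-2}h(1)/h(\Lambda)\le2^{2-N}\epsilon_0/3\,.
\]
Let $g\ge1$ solve $\mathcal Lg=-1$ on $[\delta,\Lambda]$ with $g(\delta)=g(\Lambda)=1$.

Now let $t\in[t',T]$. By $\mathcal D(\rho,t')$ and \eqref{ba}, we have $\theta\beta\le1/2$ on $[\rho,r_2]$. This has two consequences. First, $\theta\beta(t,\rho s)\le b(s)$ for $s\in[\delta,\Lambda]$. Second, $a(t,r)\ge c_0(r/r_2)^{1/2}$ on $[\rho,r_2]$. Together with $\beta\le B$ on $[\delta\rho,\rho]$, this gives
\[
a\ge c_1\rho^{1/2}\quad\text{ in }[t',T]\times[\delta\rho,\Lambda\rho]\,.
\]

Since $\partial_rM\ge0$, it follows from \eqref{Meq} that $\hat M(t,s)\triangleq\rho^{2-N}M(t,\rho s)$ satisfies $\partial_t\hat M\le a\rho^{-2}\mathcal L\hat M$ in $(t',T]\times(\delta,\Lambda)$. Set $\nu\triangleq c_1\rho^{-3/2}/\max g$ and
\[
\bar M(t,s)\triangleq K\delta^{N-2}+K\Lambda^{N-2}\Big(\frac{h(s)}{h(\Lambda)}+g(s)e^{-\nu(t-t')}\Big)\,.
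\]
The lower bound on $a$ gives $\partial_t\bar M\ge a\rho^{-2}\mathcal L\bar M$. By \eqref{H}, $\hat M\le Ks^{N-2}\le\bar M$ on the parabolic boundary. The comparison principle yields $\hat M\le\bar M$.

For a suitable $C_4$, we thus have $\hat M(t,1)\le2^{2-N}\epsilon_0$ when $t\ge t'+C_4\rho^{3/2}$. For such $t$ and $r\in[\rho/2,\rho]$, we conclude that $\alpha(t,r)\le(\rho/2)^{2-N}M(t,\rho)\le\epsilon_0$.
\end{proof}

\subsection{The threshold solution}

The three preceding lemmas show that the bound in \eqref{H} cannot be attained by a solution which lives until time $\varrho$.

\begin{proposition}\label{gap}
If $\varrho$ is small and \eqref{H} holds with $T=\varrho$, then $\alpha<K$ in $[0,\varrho]\times(0,R]$.
\end{proposition}

\begin{proof}
Put $\rho_j\triangleq2^{-j}C_3\varrho$. We take $\varrho$ so small that
\[
\Lambda\rho_0\le r_2\,,\qquad C_4\sum_{j\ge0}\rho_j^{3/2}\le\varrho\,.
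\]
Starting from Lemma~\ref{start} and iterating Lemma~\ref{halve}, we obtain $\mathcal D(\rho_j,\varrho)$ for every $j$. Hence
\begin{equation}\label{small}
\alpha(\varrho,r)\le\epsilon_0\,,\qquad r\in(0,r_1]\,.
\end{equation}
Suppose that $\alpha(t_1,\bar r)=K$ at some point. For $r\ge r_1$ we have $\alpha\le mr_1^{2-N}<K$, so Lemma~\ref{start} forces $\bar r<\rho_0$. Then $\lambda\triangleq2\bar r\le r_2$, and Lemma~\ref{trap} gives $\alpha(\varrho,\lambda)>3A>\epsilon_0$. This contradicts \eqref{small}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH1}]
Let $\mathcal S$ be the set of $\kappa\in[0,K]$ for which the solution with data \eqref{data} satisfies $\Tm>\varrho$ and $\alpha<K$ in $[0,\varrho]\times(0,R]$. The function $\alpha$ extends continuously by zero to $r=0$, and it depends continuously on $u$ in the uniform norm. By Proposition~\ref{local}, $\mathcal S$ is relatively open.

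For $\kappa=0$, the solution does not depend on $\varrho$, and $\alpha(0,\cdot)\le mr_1^{2-N}<K$. Hence $0\in\mathcal S$ if $\varrho$ is small. For $\kappa=K$, we have $\alpha(0,\varrho)=K$, so $K\notin\mathcal S$.

Let $\kappa_*>0$ be the smallest element of $[0,K]\setminus\mathcal S$, and consider the corresponding solution. Letting $\kappa\nearrow\kappa_*$ in Proposition~\ref{local}, we see that it satisfies \eqref{H} for every $T\in(0,\varrho]$ with $T<\Tm$. If $\Tm>\varrho$, then Proposition~\ref{gap} gives $\kappa_*\in\mathcal S$, which is false. Therefore $\Tm\le\varrho$, and $\|u(t)\|_\infty$ is unbounded as $t\nearrow\Tm$. Lemmas~\ref{dens} and~\ref{signal} give $|x|^2u\le K_1$ on $[0,\Tm)\times\Omega$. Since $\varrho$ is arbitrarily small and $q<N/2$, the proof is complete.
\end{proof}

\section{Global Existence of Classical Solutions to \eqref{cp}}\label{sec4}

From now on, $\sigma\in(0,1)$ and $\tau\mu(v_*)<1$, and constants may depend on the initial data. We fix $\vartheta\in(0,1/2]$ and assume that
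\begin{equation}\label{conv}
\mu\mu''\ge c_\vartheta(\mu')^2\ \text{ in }[v_*,\infty)\,,\qquad c_\vartheta\triangleq\frac{1-\vartheta\sigma}{4\vartheta(1-\vartheta)}\,.
\end{equation}
Assumption \eqref{A2} is the case $\vartheta=1/2$. We set
\[
\delta\triangleq\vartheta\sigma\,,\quad p\triangleq\frac{1-\delta}{1-\sigma}>1\,,\quad\varphi\triangleq(1-\tau\mu)^{-\delta}\,,\quad y\triangleq\frac{\tau\mu}{1-\tau\mu}\,,\quad z\triangleq u^p\varphi(v)\,.
\]
Below, $\mu$, $\varphi$, $y$, and their derivatives are evaluated at $v$. Observe that $0\le y\le C$ and $u^p\le z\le Cu^p$.

\subsection{A subsolution to the local sensing equation}

\begin{lemma}\label{sub}
In $(0,\Tm)\times\Omega$,
\[
\partial_tz\le\Delta(z\mu)+\delta(1+y)|\mu'|(v-u)z\,.
\]
\end{lemma}

\begin{proof}
Direct differentiation gives
\begin{gather*}
\frac{\varphi'}\varphi=\delta\tau(1+y)\mu'\,,\qquad\frac{(\mu\varphi)'}\varphi=(1+\delta y)\mu'\,,\\
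\frac{(\mu\varphi)''}\varphi=(1+\delta y)\mu''+\delta y\big(2+(1+\delta)y\big)\frac{(\mu')^2}\mu\,.
\end{gather*}
Let $X\triangleq\nabla u/u$. Using \eqref{cp} and $p(1-\sigma)=1-\delta$, we find
\begin{align*}
\frac{\partial_tz}z&=p\mu\frac{\Delta u}u+p(2-\sigma)\mu'X\cdot\nabla v+(1-\delta)\big(\mu'\Delta v+\mu''|\nabla v|^2\big)\\
&\qquad+\delta(1+y)\mu'(\Delta v-v+u)\,,\\
\frac{\Delta(z\mu)}z&=p\mu\frac{\Delta u}u+p(p-1)\mu|X|^2+(1+\delta y)\mu'(2pX\cdot\nabla v+\Delta v)+\frac{(\mu\varphi)''}\varphi|\nabla v|^2\,.
\end{align*}
For $\tau=0$, the last term of the first identity vanishes by \eqref{cp2}, as it should. The terms containing $\Delta u$ and $\Delta v$ cancel in the difference, and
\[
\partial_tz-\Delta(z\mu)=-zQ+\delta(1+y)|\mu'|(v-u)z\,,
\]
where
\begin{align*}
Q&\triangleq p(p-1)\mu|X|^2+p\sigma(1+2\vartheta y)\mu'X\cdot\nabla v\\
&\qquad+\delta\Big[(1+y)\mu''+y\big(2+(1+\delta)y\big)\frac{(\mu')^2}\mu\Big]|\nabla v|^2\,.
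\end{align*}
Since $p\sigma^2/(4(p-1))=\delta c_\vartheta$, it follows from \eqref{conv} that $Q\ge0$ provided
\[
c_\vartheta(1+y)+2y+(1+\delta)y^2\ge c_\vartheta(1+2\vartheta y)^2\,.
\]
This holds for all $y\ge0$, because $\vartheta\le1/2$ implies $4\vartheta c_\vartheta\le2$ and $4\vartheta^2c_\vartheta\le1$.
\end{proof}

Set $W\triangleq Gz$. The function $z\mu$ satisfies the Neumann condition and $G$ preserves order. Hence Lemma~\ref{sub} gives
\begin{equation}\label{key}
\partial_tW+z\mu\le G\big[z\mu+\delta(1+y)|\mu'|(v-u)z\big]\,.
\end{equation}
This inequality replaces the identity on which \cite{FJ20,JL} are based.

\subsection{Regularity}

\begin{lemma}\label{reg}
If $T<\Tm$ and $W\le\bar W$ in $[0,T]\times\Omega$, then
\begin{equation}\label{mor}
\|P_su(t)\|_\infty\le Ce^{-cs}(\bar W/s)^{1/p}\,,\qquad s>0\,,\ t\in[0,T]\,.
\end{equation}
Moreover, $\|u(t)\|_\infty+\|v(t)\|_{W^{1,\infty}}\le C(\bar W)$ on $[0,T]$, with a constant independent of $T$.
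\end{lemma}

\begin{proof}
By Jensen's inequality, $(P_su)^p\le P_sz=(I-\Delta)P_sW$. Thus \eqref{mor} follows from \eqref{sg}.

In the rest of the proof, constants may depend on $\bar W$. With $q\triangleq\min\{p,3/2\}$, we have $\|P_su\|_\infty\le Ce^{-cs}s^{-1/q}$. By \eqref{duh}, $v$ is bounded, so that $a\triangleq\mu(v)$ lies between two positive constants. Let $U\triangleq1+\sup_{[0,T]}\|u\|_\infty$. Then
\[
\|\nabla P_su\|_\infty=\|\nabla P_{s/2}P_{s/2}u\|_\infty\le Ce^{-cs}s^{-1/2}\min\{U,s^{-1/q}\}\,.
\]
Splitting the integral in \eqref{duh} at $s=U^{-q}$, we obtain
\begin{equation}\label{grad}
\|\nabla v\|_\infty+\|\nabla a\|_\infty\le CU^{1-q/2}\,.
\end{equation}

Fix $(t_0,x_0)\in(0,T]\times\Omega$ and $\ell\in(0,1]$, and put $t_1\triangleq\max\{t_0-\ell,0\}$. For $t\in[t_1,t_0)$, define
\[
\psi(t,x)\triangleq H_{s(t)}(x,x_0)\,,\qquad s(t)\triangleq\int_t^{t_0}a(t',x_0)\dd t'\,.
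\]
Note that $s(t)$ is comparable to $t_0-t$. By \eqref{ito}, \eqref{gauss}, and \eqref{grad},
\[
\frac{\mathrm d}{\mathrm dt}\int_\Omega u\psi\dd x=\int_\Omega u\big[(a-a(t,x_0))\Delta\psi+\sigma\nabla a\cdot\nabla\psi\big]\dd x\le CU^{2-q/2}(t_0-t)^{-1/2}\,.
\]
At $t=t_1$, the integral of $u\psi$ is at most $\|u^{in}\|_\infty$ if $t_1=0$, and at most $C\ell^{-1/q}$ otherwise. Therefore
\[
u(t_0,x_0)\le\|u^{in}\|_\infty+C\ell^{-1/q}+CU^{2-q/2}\ell^{1/2}\,.
\]
Choosing $\ell=cU^{q-2}$ with $c$ small gives $U\le C+CU^{(2-q)/q}+U/2$. Since $q>1$, this bounds $U$, and \eqref{grad} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH2}]
Take $\vartheta=1/2$. As $\mu$ is convex and non-increasing on $[v_*,\infty)$,
\[
s|\mu'(s)|\le\mu(v_*)+v_*|\mu'(v_*)|\,,\qquad s\ge v_*\,.
\]
Hence \eqref{key} gives $\partial_tW\le CGz=CW$, so that $W\le Ce^{Ct}$. By Lemma~\ref{reg} and Proposition~\ref{local}, $\Tm=\infty$.
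\end{proof}

\section{Uniform-in-time Boundedness of Classical Solutions to \eqref{cp}}\label{sec5}

We work under the assumptions of Theorem~\ref{TH3} and put $\chi\triangleq(1-\sigma)k$. In both cases (i) and (ii), we have $\chi<3$. Since $\mu\mu''=(1+1/k)(\mu')^2$, condition \eqref{conv} holds with $\vartheta=1/4$. We use the notation of Section~\ref{sec4} with this choice, so that
\begin{equation}\label{kp}
\frac kp=\frac{4\chi}{4-\sigma}\,.
\end{equation}
The solution is global by Theorem~\ref{TH2}. We now exploit the negative term in \eqref{key}, which was discarded above.

\begin{lemma}\label{unif}
Let $d\in(2,N]$. If $\sup_{t\ge0}\|u(t)\|_{N/d}<\infty$ and $k/p<d/(d-2)$, then $W$ is bounded in $[0,\infty)\times\Omega$.
\end{lemma}

\begin{proof}
Fix $T>0$ and let $\bar W\triangleq1+\sup_{[0,T]\times\Omega}W$. By \eqref{sg} and \eqref{mor},
\[
\|P_su\|_\infty\le Ce^{-cs}\min\{(\bar W/s)^{1/p},s^{-d/2}\}\,.
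\]
We integrate in $s$, splitting at $s=\bar W^{-2/(dp-2)}$. By \eqref{duh}, both $v$ and $Gu$ are bounded on $[0,T]$ by
\[
V\triangleq C\bar W^{(d-2)/(dp-2)}\,.
\]

Set $j\triangleq\max\{1,k/p\}$. Since $v\ge v_*$, the bracket in \eqref{key} is at most
\[
Cv^{-k}u^p-2cv^{-k-1}u^{p+1}\le Cv^{p-k}-cv^{-k-1}u^{p+1}\le CV^{pj-k}-cV^{-k-1}u^{p+1}\,.
\]
By H\"older's inequality, $W^p\le C(G[u^p])^p\le C(G[u^{p+1}])^{p-1}Gu$. Therefore
\[
\partial_tW\le CV^{pj-k}-cV^{-k-1}(W^p/V)^{1/(p-1)}\,.
\]
The right-hand side is negative once $W$ exceeds a fixed multiple of $V^{1+j(p-1)}$. Hence
\[
\bar W\le C+C\bar W^{(d-2)(1+j(p-1))/(dp-2)}\,.
\]
The exponent is less than $1$ because $j<d/(d-2)$. So $\bar W$ is bounded independently of $T$.
\end{proof}

In case (ii), we first improve on the conservation of mass.

\begin{lemma}\label{Lq}
Assume (ii) and $\chi\ge1$. Then $\sup_{t\ge0}\|u(t)\|_q<\infty$ for $q\triangleq(k+1)/\chi$.
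\end{lemma}

\begin{proof}
Set $\zeta\triangleq uv^{-\chi}$, so that $\partial_tu=\mathrm{div}(v^{\chi-k}\nabla\zeta)$. Let $I\triangleq\|u\|_q^q$ and $D\triangleq\int_\Omega u^{q+1}v^{-k-1}\dd x$. Since $q\chi=k+1$,
\begin{align*}
I'&=-q(q-1)\int_\Omega v\zeta^{q-2}|\nabla\zeta|^2\dd x-(q-1)\chi\int_\Omega\nabla\zeta^q\cdot\nabla v\dd x\\
&\le(q-1)\chi\int_\Omega u^qv^{-k-1}(v-u)\dd x\le C\int_\Omega v^{q-k}\dd x-cD\,.
\end{align*}
As $q-k\le1$, $v\ge v_*$, and $\|v\|_1=\|u^{in}\|_1$, we obtain $I'+cD\le C$.

Put $n\triangleq q(k+1)=q^2\chi>4$. H\"older's inequality gives $I^{q+1}\le D^q\|v\|_n^n$. Define $l>1$ by $1/l=1/n+2/N$. Since $1\le\chi<k$ and $N\le5$,
\[
\frac1q-\frac1n=\frac{k\chi}{(k+1)^2}\le\Big(\frac\chi{\chi+1}\Big)^2<\Big(\frac N{2N-2}\Big)^2\le\frac2N\,,
\]
so that $l\le q$. By elliptic regularity, Sobolev's inequality, and interpolation between $L^1(\Omega)$ and $L^q(\Omega)$,
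\[
\|v\|_n^n\le C\|u\|_l^n\le CI^\gamma\,,\qquad\gamma\triangleq\frac{q^2\chi(N-2)/N-1}{q-1}<q+1\,.
\]
Thus $I'+cI^{(q+1-\gamma)/q}\le C$, and $I$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH3}]
By Lemma~\ref{reg}, it suffices to bound $W$ uniformly in time. In case (i), this follows from \eqref{kp}, the conservation of mass, and Lemma~\ref{unif} with $d=N$.

In case (ii), we may assume $\chi\ge1$, since otherwise (i) holds. The exponent in Lemma~\ref{Lq} satisfies $q>1+1/\chi>2-2/N$. We may therefore take $d=N^2/(2N-2)$ in Lemma~\ref{unif}. Indeed, by \eqref{kp},
\[
\frac kp<\frac43\cdot\frac N{N-2}<\Big(\frac N{N-2}\Big)^2=\frac d{d-2}\,.\qedhere
\]
\end{proof}

\end{document}
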